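# Consensus-based optimization with an arbitrary compact set of minimizers: sharp all-time concentration, uniqueness, and convergence of the algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornasier and Sun introduced a consensus-based optimization (CBO) model for objectives with many global minimizers. They proved concentration up to a finite time when the minimizers form a finite union of smooth convex sets. For the same model we prove concentration for all times and every compact set of minimizers. The admissible range of drift and noise strengths is sharp, and so is the exponential rate. We also prove uniqueness, propagation of chaos, and convergence of the time-discrete particle algorithm.

## 1. Introduction and results

Let $f:\mathbb R^d\to\mathbb R$ satisfy

- **(H1)** $|f(v)-f(w)|\le L(1+|v|+|w|)\,|v-w|$;
- **(H2)** $\ell_\infty:=\liminf_{|v|\to\infty}f(v)/|v|\in(0,\infty]$.

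These are standing assumptions. The set $S=\arg\min f$ is nonempty and compact. Put $g=f-\min f$ and $D=\operatorname{dist}(\cdot,S)$. Some statements also use

- **(H3)** $g\ge \ell D^p$ for some $\ell>0$ and $p\in[1,2]$.

Every nonempty compact $S$ occurs, since $f=D^2$ satisfies (H1)–(H3).

Fix $\lambda,\sigma,\alpha,\kappa,\varepsilon>0$ and $\vartheta\ge-\min f$. Define
$$\beta(v)=\frac{f(v)+\vartheta}{\varepsilon},\qquad A(w,v)=\beta(v)g(w)+|v-w|^2,$$
$$\pi_{\rho,v}(dw)=\frac{e^{-\alpha A(w,v)}\rho(dw)}{\int e^{-\alpha A(\cdot,v)}d\rho},\qquad m(\rho,v)=\int w\,\pi_{\rho,v}(dw).$$
This is the consensus point of [FS]. Our $\varepsilon$ is their $\varkappa$, and replacing $f(w)$ by $g(w)$ does not change $\pi_{\rho,v}$. The mean-field model is
$$dV_t=-\lambda\big(V_t-m(\rho_t,V_t)\big)dt+\sigma\big(|V_t-m(\rho_t,V_t)|+\kappa\big)dB_t,\qquad \rho_t=\operatorname{Law}(V_t).\tag{1}$$
By Itô's formula, $\rho_t$ is a weak solution of the associated Fokker–Planck equation. The algorithm is
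$$X^i_{k+1}=X^i_k-\lambda h(X_k^i-m^i_k)+\sigma\sqrt h\,\big(|X^i_k-m^i_k|+\kappa\big)G^i_k,\qquad m_k^i=m\Big(\tfrac1N\textstyle\sum_j\delta_{X^j_k},X^i_k\Big),\tag{2}$$
with independent $X_0^i\sim\rho_0$ and independent standard Gaussian vectors $G^i_k$. Write
$$\mathcal V_q(t)=\int D^q\,d\rho_t,\qquad \Lambda_q=q\Big(\lambda-\frac{\sigma^2}{2}(d+q-2)\Big).$$

### Previous results

To my knowledge, the best result for (1) is [FS, Theorem 1.1]. It assumes (H1), (H3), $\vartheta\ge\ell\operatorname{diam}(S)^p-\min f$, and that $S$ is a finite union of compact convex sets with smooth boundaries. The initial law has a $C_b^2$ density and four moments, and the proof uses $S\subset\operatorname{supp}\rho_0$.

For suitable parameters, that theorem gives a solution for which $\mathcal V_2$ reaches a prescribed accuracy at a finite time $T^*$. The rate is smaller than $\lambda-2d\sigma^2$. Uniqueness, the behaviour after $T^*$, and convergence of (2) are explicitly left open there.

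Position-dependent consensus points were introduced in [BRW], where convergence is proved for convex objectives. More is known for models with a *single* consensus point:

- For a unique minimizer, rates close to $2\lambda-d\sigma^2$ hold on finite horizons [FKR].
- With non-degenerate noise there are infinite-horizon results [HKS, FHKM], including extensions to several minimizers. These models attract all particles to one common point.
- Quantitative mean-field limits are proved in [GHV, H].

These results do not apply to (1).

### New results

**Theorem 1 (concentration for all times).** Let $0<q\le2$, $0<\Lambda<\Lambda_q$ and $\mathcal V_q(0)<\infty$. There are constants $c,C>0$ and thresholds $\varepsilon_0(\kappa)\in(0,1]$, depending only on $d,\lambda,\sigma,f,\vartheta,q,\Lambda$ and an upper bound for $\mathcal V_q(0)$, with the following property. If
$$\kappa\le\tfrac12,\qquad \varepsilon\le\varepsilon_0(\kappa),\qquad \alpha\ge C\kappa^{-7}\log(e/\varepsilon),$$
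then (1) has a global solution, and every solution satisfies
$$\boxed{\ \mathcal V_q(t)\le e^{-\Lambda t}\,\mathcal V_q(0)+C\kappa^q\quad\text{for all }t\ge0.\ }\tag{3}$$
Under (H3) one may take $\varepsilon_0(\kappa)=c\kappa^3$.

Moreover, let $S'\subset S$ satisfy $\operatorname{dist}(S',S\setminus S')\ge2a>0$, and let $U=\{\operatorname{dist}(\cdot,S')<a\}$. Then
$$\rho_t(U)\ge\int_U\big(1-D^q/a^q\big)\,d\rho_0-C(1+t)(\kappa/a)^q .\tag{4}$$

There is no assumption on the geometry of $S$, or on the regularity or support of $\rho_0$. For $q=2$, every rate below $2\lambda-d\sigma^2$ is allowed. Taking $q$ small gives concentration in probability whenever $2\lambda>(d-2)\sigma^2$, which is no restriction if $d\le2$.

By (4), each isolated part of $S$ that initially has mass nearby keeps a fixed share of it for times $o(\kappa^{-q})$. Concentration takes only time $O(\log(1/\kappa))$, so several minimizers are found simultaneously.

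**Theorem 2 (sharpness).** Let $\varepsilon<\ell_\infty^2/2$, let $\alpha,\kappa>0$ be arbitrary, and consider any global solution of (1).

1. If $q>0$ and $\Lambda_q\le0$, then $\sup_t\mathcal V_q(t)=\infty$.
2. If $2\lambda<(d-2)\sigma^2$, then $\liminf_{t\to\infty}\rho_t(U)=0$ for every ball $U$.
3. If $S$ is a single point, then in the setting of Theorem 1 also $\mathcal V_q(t)\ge e^{-(2\Lambda_q-\Lambda)t}\mathcal V_q(0)-C\kappa^q$.

**Theorem 3 (well-posedness).** Let $\varepsilon<\ell_\infty^2/2$, let $\lambda,\sigma,\alpha,\kappa>0$ be arbitrary, and let $\rho_0$ be any probability measure. Then (1) has a global strong solution.

Suppose also that (H3) holds, with $\varepsilon\le\ell^2/8$ in the case $p=1$. Then the solution is pathwise unique and unique in law. For each $T$, the empirical measure on $C([0,T];\mathbb R^d)$ of the continuous-time $N$-particle system converges weakly, in probability, to $\operatorname{Law}(V)$.

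Here the $N$-particle system is (1) with $\rho_t$ replaced by the empirical measure, with independent noises and i.i.d. initial data.

**Theorem 4 (the algorithm).** In the setting of Theorem 1, let $h\le c\kappa^{12}$ and $\mu=\exp(-C\kappa^{-4}\log(e/\varepsilon))$. For all $N,K\ge1$ there is an event $\Omega_K$ such that
$$\mathbb P(\Omega_K^c)\le C(K+1)(\varepsilon\kappa^3)^{-d}e^{-\mu N},$$
$$\mathbb E\Big[\mathbf 1_{\Omega_K}\frac1N\sum_iD(X^i_k)^q\Big]\le e^{-\Lambda kh}\mathcal V_q(0)+C\kappa^q\qquad(0\le k\le K).$$
If $\rho_0(B(s,r))\ge c_0r^d$ for some $c_0>0$ and all $s\in S$, $r\le1$, one may instead take $\mu=(\varepsilon\kappa)^{C'}e^{-C'Kh}$, where $C'$ also depends on $c_0$.

The first choice of $\mu$ covers a number of steps exponential in $N$. The second applies, for example, to Gaussian $\rho_0$. Under (H3) it gives accuracy $C\kappa^q$, outside an event of probability at most $\kappa$, with $N$ and $K$ polynomial in $1/\kappa$. The degree depends on $d$ and the other data.

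The exponents $3,7,12$ are not optimized, and the case $\kappa=0$ is not treated.

### Method

The obstacle for general $S$ is that nearest points are not unique. The consensus point may average several of them, and the drift may then vanish far from $S$.

We show that the consensus point is nevertheless close to an approximate subgradient of Asplund's convex function $H=(|v|^2-D^2)/2$ [A]. Lemma 7 bounds the spread of these subgradients by the Laplacian of a mollification of $H$. That Laplacian enters Itô's formula with a favourable sign, so the noise compensates for the loss of drift at every point.

Combining a Laplace estimate with a lower bound on local mass follows [FKR]. Using non-degenerate noise to keep that bound for all times is in the spirit of [HKS, FHKM]. The barrier in Lemma 8 is of Krylov–Safonov type [KS]. The number $\Lambda_q$ is the moment decay rate of the dynamics with a fixed consensus point; compare [FRRS].

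**Notation.** $B(x,r)$ is an open ball, $\langle v\rangle=(1+|v|^2)^{1/2}$, and $G$ is a standard Gaussian vector. The map $s(v)$ is a Borel choice of a nearest point of $S$. For a target $m\in\mathbb R^d$,
$$\mathcal L_m\psi(v)=-\lambda(v-m)\cdot\nabla\psi(v)+\tfrac{\sigma^2}2(|v-m|+\kappa)^2\Delta\psi(v).$$

## 2. Four lemmas

Nonnegativity of the relative entropy of $\pi_{\rho,v}$ with respect to $\rho$ gives, for every Borel set $U$,
$$\int A(\cdot,v)\,d\pi_{\rho,v}\le-\frac1\alpha\log\int e^{-\alpha A(\cdot,v)}d\rho\le\sup_UA(\cdot,v)+\frac1\alpha\log\frac1{\rho(U)}.\tag{5}$$
Since $A(w,v)\ge|v-w|^2$, the map $m$ is jointly continuous, with the weak topology on $\rho$.

**Lemma 5 (the consensus point is bounded).** Let $0<\varepsilon_*<\ell_\infty^2/2$ and $R>0$. There is $R_1\ge\max(R,2)$, depending only on $f,\varepsilon_*,R$, such that for $\varepsilon\le\varepsilon_*$ and all $\rho,v$,
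$$\int e^{\alpha|w|^2/2}\,\pi_{\rho,v}(dw)\le e^{\alpha R_1^2/2}+\frac1{\rho(B(0,R))}.\tag{6}$$
If $\alpha\ge1$ and $\rho(B(0,R))\ge e^{-\alpha}$, then $|m(\rho,v)|\le R_1+1$.

*Proof.* Put $\ell'=\sqrt{2\varepsilon_*}<\ell_\infty$, and choose $R'$ with $g(v)\ge\ell'|v|$ for $|v|\ge R'$. Since $\beta\ge g/\varepsilon$, we have $\ell'\beta(v)-2|v|\ge-2R'$ for every $v$.

Let $|w_0|\le R$ and $|w|\ge R_1$, with $R_1$ large. Then $g(w)-g(w_0)\ge\ell'|w-w_0|$, and so
$$A(w,v)-A(w_0,v)\ge-2R'|w-w_0|+|w|^2-R^2\ge|w|^2/2.$$
Thus $d\pi_{\rho,v}/d\rho\le e^{-\alpha|w|^2/2}/\rho(B(0,R))$ for $|w|\ge R_1$, which proves (6). Under the last hypotheses this density is at most $e^{-|w|^2/4}$, and $xe^{-x^2/4}\le1$. ∎

The map $m(\rho,\cdot)$ is locally Lipschitz, and almost everywhere
$$\nabla_vm=2\alpha\operatorname{Cov}_{\pi}(w,w)-\alpha\operatorname{Cov}_\pi(w,g)\otimes\nabla\beta(v).$$
So for fixed parameters, on any family of measures with $\inf\rho(B(0,R))>0$ for some $R$,
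$$|m|\le C,\qquad|\nabla_vm|\le C\big(1+\langle v\rangle\|g\|_{L^2(\pi_{\rho,v})}\big)\le C\langle v\rangle.\tag{7}$$
This applies to $\{\rho_t:t\le T\}$ for every solution of (1), because that family is tight.

Define the convex Lipschitz function
$$H(v)=\max_{s\in S}\big(v\cdot s-\tfrac12|s|^2\big)=\tfrac12\big(|v|^2-D(v)^2\big).$$
Write $y\in\partial_aH(v)$ if $H(x)\ge H(v)+y\cdot(x-v)-a$ for all $x$. Directly from the definition of $H$,
$$s\in\partial_aH(v)\quad\text{for }s\in S,\quad a=\tfrac12\big(|v-s|^2-D(v)^2\big).\tag{8}$$

For $0<R\le\infty$ let
$$\gamma_R(\varepsilon)=\sup_{|v|\le R,\ w\in\mathbb R^d}\Big[4D(v)D(w)-\tfrac12D(w)^2-\frac{g(v)g(w)}{2\varepsilon}\Big]\ge0.$$
For finite $R$, the bracket is positive only within a compact set independent of $\varepsilon$. Its positive part decreases pointwise to zero as $\varepsilon\downarrow0$. Dini's theorem gives $\gamma_R(\varepsilon)\to0$.

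Under (H3), $\gamma_\infty\le\sup_{x\ge0}(4x-\ell^2x^p/(2\varepsilon))$. This is finite if $p>1$. For every $p\in[1,2]$ it is at most $32\varepsilon/\ell^2$ when $\varepsilon\le\ell^2/8$.

**Lemma 6 (the consensus point is almost a subgradient).** Suppose $\gamma_R<\infty$ and $|v|\le R$. Put
$$\mathcal E(w,v)=A(w,v)-D(v)^2+\gamma_R,\qquad \bar{\mathcal E}=\int\mathcal E(\cdot,v)\,d\pi_{\rho,v}.$$
Then $\mathcal E\ge\frac12\beta(v)g(w)\ge0$, and $m(\rho,v)$ lies within distance $\sqrt{2\bar{\mathcal E}}$ of $\partial_{3\bar{\mathcal E}}H(v)$.

*Proof.* From $|v-w|\ge|D(v)-D(w)|$ and the definition of $\gamma_R$,
$$\mathcal E\ge\tfrac12\beta(v)g(w)+2D(v)D(w)+\tfrac12D(w)^2 .$$
Also $|v-w|^2\le D(v)^2+\mathcal E$. Hence $D(w)\le\sqrt{2\mathcal E}$ and
$$|v-s(w)|^2\le D(v)^2+\mathcal E+2\big(D(v)+\sqrt{\mathcal E}\big)D(w)+D(w)^2\le D(v)^2+6\mathcal E .$$
Averaging (8) shows that $y=\int s(w)\,\pi_{\rho,v}(dw)$ belongs to $\partial_{3\bar{\mathcal E}}H(v)$. Finally, $|m-y|\le\int D\,d\pi_{\rho,v}\le\sqrt{2\bar{\mathcal E}}$. ∎

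**Lemma 7 (curvature controls subgradients).** Let $H_\delta(v)=\mathbb E H(v+\delta G)$. If $y\in\partial_aH(v)$, then
$$|y-\nabla H_\delta(v)|\le2\delta\,\Delta H_\delta(v)+a/\delta .$$

*Proof.* Put $Q=\Delta H_\delta(v)$ and $\psi(z)=H(v+\delta z)-H(v)-\delta y\cdot z+a$. Then $\psi$ is convex and nonnegative, with $\psi(0)=a$. Convexity and Gaussian integration by parts give
$$\mathbb E\psi(G)\le a+\mathbb E[G\cdot\nabla\psi(G)]=a+\delta^2Q.$$
For a unit vector $\mathbf e$, since $\nabla^2H_\delta\succeq0$,
$$\mathbb E[(\mathbf e\cdot G)^2\psi(G)]=\mathbb E\psi(G)+\delta^2\partial^2_{\mathbf e}H_\delta(v)\le a+2\delta^2Q.$$
By Cauchy–Schwarz, $\delta\,\mathbf e\cdot(\nabla H_\delta(v)-y)=\mathbb E[(\mathbf e\cdot G)\psi(G)]\le a+2\delta^2Q$. ∎

For the last lemma, let $\xi=(1-|z|^2)_+$ and $\phi(z)=\xi^3$. Then $\phi\in C^2$, $|\nabla\phi|\le6\xi^2$, and
$$\Delta\phi=24\xi-6(d+4)\xi^2\ge12\xi-(d+4)^2\phi.$$
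By the AM–GM inequality, for $b\in\mathbb R^d$ and $a,\varrho>0$,
$$\frac b\varrho\cdot\nabla\phi+\frac{a^2}{2\varrho^2}\Delta\phi\ge-C_d\Big(\frac{|b|^2}{a^2}+\frac{a^2}{\varrho^2}\Big)\phi .\tag{9}$$

**Lemma 8 (reaching a ball).** Let $dX^i_t=b^i_t\,dt+a^i_t\,dB^i_t$, $1\le i\le N$. The $B^i$ are independent Brownian motions in a common filtration, the coefficients are progressive, and $a^i$ is scalar. Suppose $|b_t^i|\le\bar a$ and $0<\nu\le a^i_t\le\bar a$ until $X^i$ first leaves $B(0,R+2)$.

Let $y^i$ be $\mathcal F_0$-measurable, $\tau>0$ and $0<r\le1$. For a constant $C=C(d,\bar a)$, put
$$\mathsf p_i=\mathbf 1_{\{|X_0^i|,|y^i|\le R\}}\exp\Big\{-\frac C{\nu^{2}}\Big(1+\tau+\frac{|X^i_0-y^i|^2}\tau+\log\frac1r\Big)\Big\}.$$
Then $\mathbb P(|X^i_\tau-y^i|<r\mid\mathcal F_0)\ge\mathsf p_i$. The number $\mathcal N$ of indices with $|X^i_\tau-y^i|<r$ satisfies
$$\mathbb E[2^{-\mathcal N}\mid\mathcal F_0]\le\prod_i(1-\mathsf p_i/2).$$

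*Proof.* If $\mathsf p_i=0$, set $\Psi^i\equiv0$. Otherwise let $x^i(t)$ move at constant velocity from $X_0^i$ to $y^i$ during $[0,\tau]$. Put $\varrho(t)^2=r^2+\min(1,\tau-t)$. Then $\varrho<2$, $|\dot\varrho|\le1/\varrho$, and
$$\int_0^\tau\varrho^{-2}dt\le\tau+\log(1+r^{-2}).$$

The process $z=(X^i-x^i)/\varrho$ has drift $(b^i-\dot x^i-\dot\varrho z)/\varrho$ and diffusion coefficient $a^i/\varrho$. Let $\Xi=C\nu^{-2}(1+|\dot x^i|^2+\varrho^{-2})$. By (9),
$$\Psi^i_t=\exp\Big(-\int_t^\tau\Xi\Big)\,\phi(z_t),\quad\text{stopped at its first zero},$$
is a continuous submartingale with values in $[0,1]$. It satisfies $\Psi^i_0\ge\mathsf p_i$ and $\Psi^i_\tau\le\mathbf 1_{\{|X^i_\tau-y^i|<r\}}$. This proves the first claim.

Distinct $\Psi^i$ have zero covariation. Hence $\prod_i(1-\Psi^i_t/2)$ is a supermartingale. Its terminal value is at least $2^{-\mathcal N}$, which proves the second claim. ∎

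## 3. Proof of Theorem 1

Existence is proved in Section 6. In Sections 3 and 4, constants depend only on the data listed in Theorem 1.

Fix $\varepsilon_*\le1$ with $\varepsilon_*<\ell_\infty^2/2$. Choose $R_0\ge2$ such that $B(0,R_0-1)$ contains $S$ and has $\rho_0$-mass at least $15/16$. Let $M=R_1+1$, with $R_1$ from Lemma 5 for $R=R_0$. Put $\eta=(\Lambda_q-\Lambda)/3$.

### The Lyapunov function

Let $\delta=c_1\kappa^2$, where $c_1\le(2R_0\sqrt d)^{-1}$ is fixed below. Define
$$\Phi(v)=\kappa^2+\mathbb E D(v+\delta G)^2=\kappa^2+d\delta^2+|v|^2-2H_\delta(v),\qquad W=\Phi^{q/2}.$$
Write $s_\delta=\nabla H_\delta(v)=\mathbb E\,s(v+\delta G)$ and $Q=\Delta H_\delta(v)\ge0$. From $0\le H_\delta-H\le R_0\sqrt d\,\delta$ and Jensen's inequality,
$$D^2\le\Phi\le D^2+2\kappa^2,\qquad|v-s_\delta|^2+\kappa^2\le\Phi,\qquad D^q\le W\le D^q+2\kappa^q.\tag{10}$$

With $u=|v-m|$, differentiation gives
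$$\mathcal L_mW=\Phi^{q/2-1}\Big\{qJ-\frac{q\sigma^2}2(u+\kappa)^2Q\Big\},\tag{11}$$
where
$$J=-\lambda(v-s_\delta)\cdot(v-m)+\frac{\sigma^2}2(u+\kappa)^2\Big[d-(2-q)\frac{|v-s_\delta|^2}\Phi\Big].$$

Put $\theta=|s_\delta-s(v)|+|m-s(v)|+\kappa$. Each of $(v-s_\delta)\cdot(v-m)$, $(u+\kappa)^2$ and $|v-s_\delta|^2$ equals $\Phi+O(\theta\sqrt\Phi+\theta^2)$. Since $|v-s_\delta|^2\le\Phi$, Young's inequality gives
$$|qJ+\Lambda_q\Phi|\le\eta\Phi+C_1\theta^2,\tag{12}$$
with $C_1$ independent of $c_1$.

If $|m|\le M$, then $\theta\le5M$. Choose $R_2\ge R_0+2$ such that $C_1(5M)^2\le\eta D(v)^2$ for $|v|>R_2$. Fix $c_1$ so that also $60MC_1c_1\le q\sigma^2/2$.

Call a target $m$ **admissible at $(t,v)$** if $|m|\le M$ and, in the case $t\ge\kappa^2$ and $|v|\le R_2$,
$$\operatorname{dist}\big(m,\partial_{\kappa\delta}H(v)\big)\le\kappa.\tag{13}$$
The target $s(v)$ is always admissible.

**Lemma 9.** Let $\chi(t)=C\kappa^q+C\kappa^{q-2}\mathbf 1_{\{t<\kappa^2\}}$, with $C$ large enough. If $m$ is admissible at $(t,v)$, then
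$$\mathcal L_mW(v)\le-\Lambda W(v)+\chi(t).\tag{14}$$
If also $h\le c\kappa^{12}$, the increment $Z=-\lambda h(v-m)+\sigma\sqrt h(u+\kappa)G$ satisfies
$$\mathbb EW(v+Z)\le e^{-\Lambda h}W(v)+h\chi(t).\tag{15}$$

*Proof.* We use (11), (12) and $\Phi^{q/2-1}\le\kappa^{q-2}$. There are three cases for (14).

If $|v|>R_2$, then $qJ\le-(\Lambda+\eta)\Phi$, which suffices. If $t<\kappa^2$, the bound $\theta\le5M$ suffices.

Otherwise (13) holds. Lemma 7 gives $|s(v)-s_\delta|\le2\delta Q$ and $|m-s_\delta|\le2\delta Q+2\kappa$. Thus $\theta\le6\delta Q+3\kappa\le\max(12\delta Q,6\kappa)$. Together with $\theta\le5M$, this yields
$$C_1\theta^2\le60MC_1\delta Q+36C_1\kappa^2\le\frac{q\sigma^2}2\kappa^2Q+36C_1\kappa^2.\tag{16}$$
The last term of (11) absorbs the term containing $Q$. This proves (14).

For (15), first let $|v|\le R_2$. We have $|\nabla\Phi|\le2\sqrt\Phi$, $|\nabla^2\Phi|\le C/\delta$ and $|\nabla^3\Phi|\le C/\delta^2$. Hence $|\nabla^2W|\le C\kappa^{q-4}$ and $|\nabla^3W|\le C\kappa^{q-6}$ on all of $\mathbb R^d$. Taylor's formula gives
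$$\mathbb EW(v+Z)\le W(v)+h\mathcal L_mW(v)+Ch^{3/2}\kappa^{q-6}.$$
The last term is at most $Ch\kappa^q$, so (15) follows after enlarging $\chi$.

Now let $|v|>R_2$. Concavity of $\Phi-|\cdot|^2$ gives
$$\Phi(v+Z)\le\Phi(v)+2(v-s_\delta)\cdot Z+|Z|^2=\Phi(v)\,|\mathbf e+x|^2.$$
Here $x=(Z/\sqrt{\Phi(v)},0)\in\mathbb R^{d+1}$, and $\mathbf e\in\mathbb R^{d+1}$ is a unit vector whose first $d$ coordinates are $(v-s_\delta)/\sqrt{\Phi(v)}$.

The second-order Taylor remainder of $|\mathbf e+x|^q$ is at most $C|x|^3$ for all $x$. Also $u+\kappa\le C\sqrt{\Phi(v)}$ in this region. Therefore
$$\mathbb EW(v+Z)\le W+hq\Phi^{q/2-1}J+Ch^{3/2}W\le(1-\Lambda h)W$$
once $C\sqrt h\le\eta$. ∎

### Local mass implies admissibility

**Lemma 10.** Let $r=c_2\varepsilon\kappa^3$ with $c_2$ small enough, and let $0<\mu\le1/4$. Suppose
$$\varepsilon\le\varepsilon_*,\qquad\gamma_{R_2}(\varepsilon)\le\frac{\kappa\delta}9,\qquad\alpha\ge\frac9{\kappa\delta}\log\frac1\mu.\tag{17}$$
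If $\rho(B(0,R_0))\ge\mu$, then $|m(\rho,\cdot)|\le M$. If $\rho(B(s,3r))\ge\mu$ for every $s\in S$, then $m(\rho,v)$ is admissible at $(t,v)$ for all $t,v$.

*Proof.* The first claim is Lemma 5. The second hypothesis implies the first, because $3r\le1$. For $|v|\le R_2$, apply (5) with $U=B(s(v),3r)$ and use (H1):
$$\bar{\mathcal E}\le\gamma_{R_2}+Cr/\varepsilon+\alpha^{-1}\log(1/\mu)\le\kappa\delta/3.$$
Lemma 6 now gives (13). ∎

### Closing the argument

Suppose the targets $m(\rho_t,\cdot)$ are admissible on an initial time interval. Itô's formula, (14), localization and Fatou's lemma give, on the closure of that interval,
$$\mathbb EW(V_t)\le e^{-\Lambda t}\mathcal V_q(0)+C_2\kappa^q.\tag{18}$$
We take $C_2$ large enough to cover the iteration of (15) as well. Choose $R_3\ge R_0$ such that
$$D^q\ge16(\mathcal V_q(0)+C_2)\quad\text{outside }B(0,R_3).\tag{19}$$

For targets bounded by $M$, Lemma 8 applies with $R=R_3$ and $\nu=\sigma\kappa$. We use it in two ways:

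- **(A)** $\kappa^2\le\tau\le2\kappa^2$, $y\in S$, and radius $r$;
- **(B)** $\tau\le2\kappa^2$, $y$ equal to the starting point, and radius $1$.

In both cases, for starting points in $B(0,R_3)$, the lower bound is at least
$$\mathsf p=\exp\big(-C_3\kappa^{-4}\log(e/\varepsilon)\big).$$
Set $\mu=\mathsf p/8$. Choose $\varepsilon_0(\kappa)$ to ensure the first two conditions in (17). Under (H3), $\varepsilon_0=c\kappa^3$ works. The third condition follows from $\alpha\ge C\kappa^{-7}\log(e/\varepsilon)$.

Let $T=\inf\{t:\rho_t(B(0,R_0))<\mu\}$. The mass of an open set is lower semicontinuous in $t$, so $T>0$. Before $T$ we have $|m|\le M$.

We show by induction on $j$ that the targets are admissible for $t<\min(j\kappa^2,T)$. This is clear for $j=1$. If it holds for $j$, then (18) and (19) give $\rho_t(B(0,R_3))\ge1/2$ for $t\le\min(j\kappa^2,T)$. Applying (A) on $[t-\kappa^2,t]$ gives
$$\rho_t(B(s,r))\ge\mathsf p/2\qquad\text{for }s\in S,\quad\kappa^2\le t\le\min((j+1)\kappa^2,T).\tag{20}$$
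Lemma 10 completes the induction.

Suppose $T<\infty$. Then $\rho_T(B(0,R_0))\ge\mathsf p/2>\mu$, by (20) if $T\ge\kappa^2$ and by (B) otherwise. Lower semicontinuity contradicts the definition of $T$. Thus $T=\infty$, and (18) proves (3).

For (4), note that $W(V_\tau)+\int_\tau^t\chi$ is a nonnegative supermartingale for $0\le\tau\le t$. On $\partial U$ we have $D=a$, hence $W\ge a^q$. By the maximal inequality, a path starting in $U$ leaves it by time $t$ with conditional probability at most
$$a^{-q}\big(D(V_0)^q+C(1+t)\kappa^q\big).$$
Integrating over $V_0\in U$ gives (4). ∎

## 4. Proof of Theorem 4

Run an auxiliary scheme with the same initial data and noise as (2). Whenever its target $m_k^i$ is not admissible at $(kh,X^i_k)$, replace it by $s(X^i_k)$. In this section $X$ denotes the auxiliary scheme. Interpolate it by Itô processes whose coefficients are frozen on each step, so that Lemma 8 applies from any grid time.

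Given the past, the particles move independently. Applying (15) backwards in time therefore gives, for every $I\subset\{1,\dots,N\}$,
$$\mathbb E\prod_{i\in I}W(X^i_k)\le\big(e^{-\Lambda kh}\mathcal V_q(0)+C_2\kappa^q\big)^{|I|}.\tag{21}$$
Use (19), Markov's inequality and a union bound over $I$. The probability that at least half of the particles lie outside $B(0,R_3)$ at step $k$ is at most $2^N16^{-N/2}=2^{-N}$. The same bound holds at step $0$ for $B(0,R_0-1)$.

If at least $N/2$ indices in Lemma 8 have $\mathsf p_i\ge\mathsf p$, then
$$\mathbb P(\mathcal N<\mu N\mid\mathcal F_0)\le2^{\mu N}e^{-\mathsf pN/4}\le e^{-\mu N},\qquad\mu=\mathsf p/8.$$

Let $k_*=\lceil\kappa^2/h\rceil$, and fix an $r$-net in $S$ with at most $Cr^{-d}$ points. For $0<k<k_*$, use (B) from step $0$. For $k\ge k_*$, use (A) from step $k-k_*$, once for each net point. We obtain an event $\Omega_K$, with $\mathbb P(\Omega_K^c)\le C(K+1)r^{-d}e^{-\mu N}$, on which the empirical measure gives mass at least $\mu$

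- to $B(0,R_0)$, for $k\le K$ with $k<k_*$;
- to every $B(s,3r)$ with $s\in S$, for $k_*\le k\le K$.

By Lemma 10, no target is replaced on $\Omega_K$. The auxiliary scheme then coincides with (2) through step $K$. Taking $|I|=1$ in (21) proves the first assertion.

For the second assertion, require (13) in the auxiliary scheme whenever $|v|\le R_2$, including at the steps $k<k_*$. If $y\in\partial_aH(v)$, testing the definition at $x=y$ and using $H(y)\le|y|^2/2$ gives $|v-y|^2\le D(v)^2+2a$. So (13) implies $|v-m|\le D(v)+3\kappa$.

For each net point $z$, the processes $(X^i-z)/\kappa$ therefore satisfy Lemma 8 with $R=1$, $\nu=\sigma$ and $\bar a=\max(6\lambda,7\sigma)$. Apply it from time $0$ to time $kh$, with radius $r/\kappa$. Aim each particle that starts in $B(z,r)$ at its starting point, and aim the others at $z$. Every success then ends in $B(z,2r)$.

Averaging over the independent initial positions gives
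$$\mathbb E2^{-\mathcal N}\le(1-\mathsf p'/2)^N,\qquad \mathsf p'=c_0r^d\exp\{-C(1+Kh+\log(1/r))\}.$$
This bound also holds trivially for $k=0$. Hence $\mathbb P(\mathcal N<\mathsf p'N/8)\le e^{-\mathsf p'N/8}$.

If $\mathsf p'\ge\mathsf p$, we conclude by Lemma 10 as before, with $\mathsf p'/8$ in the failure bound. If $\mathsf p'<\mathsf p$, the bound already proved is stronger. Finally, $\mathsf p'/8\ge(\varepsilon\kappa)^{C'}e^{-C'Kh}$. ∎

## 5. Proof of Theorem 2

By (7), the coefficients of (1) have linear growth on bounded time intervals. So $\mathcal V_q(0)<\infty$ implies $\mathbb E\sup_{\tau\le t}\langle V_\tau\rangle^q<\infty$; for $q<2$, condition on $V_0$ and use Jensen's inequality. This justifies removing the localization in Itô's formula below.

Suppose that claim 1 or claim 2 fails. After a time shift, $\inf_t\rho_t(B(0,R))>0$ for some $R$. Then $m(\rho_t,v)$ is bounded uniformly in $t$ and $v$. Lemma 8 gives $\inf_{t\ge1}\rho_t(U)>0$ for every ball $U$.

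For real $a$, uniformly over bounded $m$,
$$\mathcal L_m|v|^a=\big(-\Lambda_a+O(|v|^{-1})\big)|v|^a\qquad(|v|\to\infty).$$
Choose a function $\psi_0$ as follows.

- For claim 1, take $\psi_0=|v|^q-|v|^a$ with $\max(0,q-1)<a<q$. If $\Lambda_q<0$, the first term dominates in $\mathcal L_m\psi_0$. If $\Lambda_q=0$, then $\Lambda_a>0$ and the second dominates.
- For claim 2, take $\psi_0=-|v|^a$ with $a<0$ so close to $0$ that $\Lambda_a>0$.

In both cases there is $R'$ such that, for $|v|\ge R'$, $\psi_0$ is strictly increasing in $|v|$ and $\mathcal L_m\psi_0\ge c|v|^a$.

Compose $\psi_0$ with a smooth, convex, nondecreasing function that vanishes below $\psi_0(R'+1)$ and has slope $1$ above $\psi_0(R'+2)$. Extend the result by zero to $B(0,R')$ and call it $\psi$. Then $\mathcal L_m\psi\ge0$ everywhere, and $\mathcal L_m\psi\ge c$ on some ball.

Hence $\mathbb E\psi(V_t)\ge c(t-1)$. This is a contradiction, because $\psi\le C(1+D^q)$ in the first case and $\psi$ is bounded in the second.

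For claim 3, $H$ is affine, so $Q=0$. The lower bound in (12), used in the same three cases as in Lemma 9, gives
$$\mathcal L_mW\ge-(\Lambda_q+2\eta)W-\chi(t)$$
for admissible targets. Now integrate and use (10). ∎

## 6. Proof of Theorem 3

In this section constants may depend on all parameters and on the solutions considered.

Once a continuous flow $(\rho_t)$ is fixed, (7) shows that (1) is an ordinary SDE with locally Lipschitz coefficients of linear growth. It has a unique strong solution and a well-posed martingale problem. Thus every weak solution of (1) yields a strong one with the same law. Any two can be realized with the same initial variable and Brownian motion. It therefore suffices to prove weak existence and pathwise uniqueness.

### Existence

Fix $T$. Choose $R$ such that $x_0=\int\phi(v/R)\,d\rho_0>0$. For $M\ge R$, let $m^M$ be the projection of $m$ onto $\overline{B(0,M)}$. Consider the $N$-particle system with $m^M$ in place of $m$.

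Each particle's coefficients are bounded by $C\langle v\rangle$, uniformly in $N$. So the laws of a single particle are tight on path space. By exchangeability, the laws of the empirical measures $P^N$ are tight too [S, Proposition 2.2].

Take $\psi\in C_c^2$, times $t_1<t_2\le T$, and a bounded continuous function $\Theta$ of the path up to $t_1$. The functional
$$\mathcal I(P)=\int\Theta(y)\Big[\psi(y_{t_2})-\psi(y_{t_1})-\int_{t_1}^{t_2}\mathcal L_{m^M(P_t,y_t)}\psi(y_t)\,dt\Big]P(dy)$$
is bounded and continuous. Orthogonality of the particle martingales gives $\mathbb E\,\mathcal I(P^N)^2\le C/N$. Using countably many such tests, every limit of $P^N$ almost surely solves the truncated nonlinear martingale problem with initial law $\rho_0$.

For any such solution, put $x_t=\int\phi(v/R)\,d\rho_t$. If $|v|\le R$, then (5) gives
$$|v-m^M|^2\le|v-m|^2\le C+\alpha^{-1}\log(1/x_t).$$
In (9) we have $|b|/a\le\lambda/\sigma$. Consequently
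$$\dot x_t\ge-C\big(1+\log(1/x_t)\big)x_t,$$
with $C$ independent of $M$. So $x_t\ge x_*>0$ on $[0,T]$, with $x_*$ independent of $M$.

By (6), we can choose $M$ such that $|m(\rho,\cdot)|\le M$ whenever $\rho(B(0,R))\ge x_*/2$. The truncation is then inactive, and we have a solution of (1) on $[0,T]$. The initial law was arbitrary, so restarting gives a global solution.

### Uniqueness

Let $X,Y$ be solutions with the same initial variable and noise, and with marginals $\rho_t,\rho'_t$. It suffices to prove $X=Y$ on some interval $[0,T]$, since we can then restart at the last time up to which they agree. Let $0<t\le1$.

Our assumptions give $\gamma_\infty<\infty$. Use Lemma 6 with $R=\infty$, and put
$$\mathsf w(x)=e^{-\alpha\mathcal E(x,v)}\le1,\qquad\Gamma=1/\mathbb E\,\mathsf w(X_t),\qquad\Gamma'=1/\mathbb E\,\mathsf w(Y_t).$$

**Step 1: the normalizing constants.** Apply (5) first with a fixed large ball. This gives $\log\Gamma\le C\langle v\rangle^2$.

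Next apply it with $U=B(s(v),\langle v\rangle^{-2})$. On this ball $\mathcal E\le C$. Lemma 8 gives $\log(1/\rho_t(U))\le C(1/t+\log\langle v\rangle)$. The same estimates hold for $\Gamma'$. So there is $K_0>0$ such that, for $\langle v\rangle\le R$ and $R\ge e$,
$$2\log\max(\Gamma,\Gamma')\le K_0\big(\min(R^2,1/t)+\log R\big).\tag{22}$$

Write $\pi=\pi_{\rho_t,v}$. Since $\pi(\mathcal E>x)\le\Gamma e^{-\alpha x}$, we have $\|\mathcal E\|_{L^2(\pi)}\le C(1+\log\Gamma)$. Also $\langle v\rangle\le C(1+\beta(v))$ and $\beta(v)g\le2\mathcal E$. By (7), the Lipschitz constant of $m(\rho_t,\cdot)$ on $\{\langle v\rangle\le R\}$ is thus at most
$$L_R(t)=C\big(\min(R,1/t)+\log R\big).\tag{23}$$

**Step 2: dependence on the law.** Set
$$\zeta=\min(1,|X_t-Y_t|),\qquad\omega=\exp\big(-\tfrac\alpha8\min(\langle X_t\rangle,\langle Y_t\rangle)^2\big),$$
$$F(t)=\big(\mathbb E[(\zeta\omega)^n]\big)^2\le1.$$
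The integer $n\ge2$ will be chosen later. Note that $K_0$ does not depend on it.

Write $m=m(\rho_t,v)$ and $m'=m(\rho'_t,v)$. By symmetry assume $\Gamma\le\Gamma'$. Then
$$m-m'=\Gamma\,\mathbb E\big[(X_t-m')\mathsf w(X_t)-(Y_t-m')\mathsf w(Y_t)\big].$$
For $|x-y|\le1$, (H1) gives $|\mathcal E(x,v)-\mathcal E(y,v)|\le C\langle v\rangle^2\langle x\rangle|x-y|$. For $|x-y|>1$ we bound the two terms separately. Since $m'$ is bounded, it follows that
$$|m-m'|\le C\langle v\rangle^2\,\mathbb E\big[\zeta\langle X_t\rangle^2\Gamma\mathsf w(X_t)+\zeta\langle Y_t\rangle^2\Gamma'\mathsf w(Y_t)\big].$$

Under the probability measure $\Gamma\mathsf w(X_t)\,d\mathbb P$, the variable $\langle X_t\rangle^2/\omega$ has $L^2$ norm at most $C$, by (6). Cauchy–Schwarz and Jensen's inequality bound the first expectation by $C(\Gamma\,\mathbb E[(\zeta\omega)^n])^{1/n}$. The second is treated in the same way. Therefore
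$$|m-m'|^{2n}\le C_n\langle v\rangle^{4n}\max(\Gamma,\Gamma')^2F(t).\tag{24}$$

**Step 3: localization.** Let $T_R$ be the first time at which $\max(\langle X\rangle,\langle Y\rangle)\ge R$. By Itô's formula and Young's inequality, $z_R(t)=\mathbb E|X_{t\wedge T_R}-Y_{t\wedge T_R}|^{2n}$ satisfies
$$\dot z_R\le C_n(1+L_R^2)z_R+C_n\sup_{\langle v\rangle\le R}|m-m'|^{2n},\qquad z_R(0)=0.$$
Use (22)–(24) and $\int_\tau^t\min(R,1/t')^2dt'\le2\min(R,1/\tau)$. Gronwall's inequality gives $z_R(t)\le\int_0^t\mathcal G_RF\,d\tau$, where
$$\mathcal G_R(\tau)=\exp\big\{K_0\min(R^2,1/\tau)+K_1\min(R,1/\tau)+K_1\log^2R\big\}$$
and $K_1>0$ depends on $n$.

Put $P_R(t)=\mathbb E[\omega^{2n};\,T_{R/e}\le t]$. Partition the probability space into the events $\{T_{R/e}\le t<T_R\}$, $R=e,e^2,\dots$. Cauchy–Schwarz, applied first on each event and then to the sum, gives
$$F(t)\le\sum_{R=e,e^2,\dots}R\,P_R(t)\min\Big\{1,\int_0^t\mathcal G_RF\,d\tau\Big\}.\tag{25}$$

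The processes $\log\langle X\rangle$ and $\log\langle Y\rangle$ have bounded drift and diffusion coefficients. So the probability that either moves more than $z$ from their common initial value by time $t$ is at most $Ce^{-cz^2/t}$. If neither does and $T_{R/e}\le t$, then $\min(\langle X_t\rangle,\langle Y_t\rangle)\ge Re^{-1-2z}$. Thus, for every $z>0$,
$$P_R(t)\le\exp\big(-\tfrac{\alpha n}4e^{-2-4z}R^2\big)+Ce^{-cz^2/t},\tag{26}$$
with $c,C$ independent of $n$.

Choose $z$ with $cz^2\ge K_0+1$. Then choose $n$ with $\frac{\alpha n}4e^{-2-4z}\ge K_0+1$. This fixes $K_1$ and gives
$$P_R(t)\le C\exp\{-(K_0+1)\min(R^2,1/t)\}.\tag{27}$$

**Step 4: a singular Gronwall argument.** Define
$$I_k(t)=e^{-k/t}\min\Big\{1,\int_0^te^{k/\tau}F(\tau)\,d\tau\Big\},\qquad k_0=0,\quad k_1=K_0,\quad k_2=K_0+K_1.$$

First let $R\le t^{-2/3}$. Then $\min(R^2,1/t)\ge R^{3/2}$. The spare factor $e^{-R^{3/2}}$ in (27) absorbs $R^2e^{K_1(R+\log^2R)}$. So the corresponding term of (25) is at most $CR^{-1}I_{k_0}$ if $R^2\le1/t$, and at most $CR^{-1}I_{k_1}$ otherwise.

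Now let $R>t^{-2/3}$, and use (26) with $z=\frac1{16}\log R$. If $t\le T$ and $T$ is small enough,
$$P_R(t)\le e^{-cR^{7/4}}+Ce^{-c\log^2R/t}\le CR^{-2}\exp(-k_2/t-K_1\log^2R).$$
For the first summand we used $1/t<R^{3/2}$. For the second we used that both $1/t$ and $\log R$ are large. The corresponding term of (25) is therefore at most $CR^{-1}I_{k_2}$.

Summing over $R$ gives $F\le C(I_{k_0}+I_{k_1}+I_{k_2})$ on $(0,T]$. Put $F_i(t)=e^{k_i/t}F(t)$. Since $1/t\le1/\tau$ for $\tau\le t$,
$$F_i(t)\le C\int_0^tF_i+Ce^{-(k_{i+1}-k_i)/t}\quad(i=0,1),\qquad F_2(t)\le C\int_0^tF_2 .$$
The function $F_0$ is bounded, and the forcing terms increase with $t$. Gronwall's inequality shows in turn that $F_1$ is bounded, that $F_2$ is bounded, and that $F_2=0$. Hence $X=Y$ on $[0,T]$.

### Propagation of chaos

Take $M$ as at the end of the existence proof. By uniqueness, the empirical measures $P^N$ of the truncated system converge in probability to $\operatorname{Law}(V)$.

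The functional $P\mapsto\min_{t\le T}\int\phi(v/R)\,dP_t$ is continuous, and its value at the limit is at least $x_*$. So, with probability tending to one, $P^N_t(B(0,R))\ge x_*/2$ for all $t\le T$. On this event the truncation is never active.

For fixed $N$, both particle systems have locally Lipschitz coefficients of linear growth. They therefore coincide on this event, which proves the claim. ∎
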